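# The zeta function of a Markov–Dyck shift from a single factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Krieger–Matsumoto formula for the zeta function of the Markov–Dyck shift of an arbitrary finite directed graph. The indicator function of the non-nilpotent elements of the graph inverse semigroup is a trace, and this trace counts periodic points. The formula follows by taking the trace of the logarithm of one three-factor identity. The proof needs neither a classification of periodic points nor circular codes.

## 1. The theorem

Let $G$ be a finite directed graph with vertex set $V$, edge set $E$ and adjacency matrix $A$. An edge $e$ goes from $s(e)$ to $r(e)$. Loops and multiple edges are allowed, and no connectivity is assumed.

The *graph inverse semigroup* $S$ is the semigroup with zero generated by $P_v$ ($v\in V$) and $e^-,e^+$ ($e\in E$), subject to

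$$
P_vP_{v'}=\delta_{vv'}P_v,\qquad e^-=P_{s(e)}e^-P_{r(e)},\qquad e^+=P_{r(e)}e^+P_{s(e)},\qquad e^-f^+=\delta_{ef}P_{s(e)}.
$$

For a nonempty word $w$ in the letters $e^\pm$, write $[w]$ for its product in $S$. The *Markov–Dyck shift* $D_G$ consists of the bi-infinite sequences of letters in which every finite block has nonzero product. Let $\Pi_n$ be the number of its points fixed by the $n$th power of the shift, and put

$$
\zeta_{D_G}(z)=\exp\sum_{n\ge1}\frac{\Pi_n}{n}z^n .
$$

Let $\mathcal C_v$ be the set of words with product $P_v$ that have no nonempty proper prefix with product $P_v$. The system

$$
g_v=z^2\sum_{e:\,s(e)=v}\frac1{1-g_{r(e)}}\qquad(v\in V)\tag{1}
$$

has a unique solution in formal power series without constant term, because it determines each coefficient from those of lower degree. For this solution put

$$
u_v=\frac1{1-g_v},\qquad D=\operatorname{diag}(g_v),\qquad D^*=\operatorname{diag}(u_v)=(I-D)^{-1}.
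$$

**Theorem** (Krieger–Matsumoto [KM, Theorem 2.3]). *The series $g_v$ is the generating function of $\mathcal C_v$ by length, and*

$$
\zeta_{D_G}(z)=\frac{\det D^*}{\det(I-zD^*A)^2}
=\frac1{\det\big((I-D-zA)(I-zD^*A)\big)} .
$$

The two expressions agree because $D^*(I-D-zA)=I-zD^*A$.

## 2. Earlier proofs, and what is new

Keller [Ke] proved the formula for the Dyck shifts, where $G$ has one vertex, and Inoue [In] treated the Motzkin shifts. The proof of Krieger and Matsumoto for general $G$ needs the following.

1. A grammar for the languages $\mathcal C_v$, which gives (1).
2. Auxiliary Markov codes, together with the fact that they are circular, meaning that periodic sequences parse uniquely.
3. Keller's determinant formula for circular Markov codes, which has its own counting proof.
4. A classification of the periodic points showing which codes cover which points. Points covered twice must be removed, and points missed by the codes must be added.

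The later derivations known to me also classify and encode periodic points. They include those of Inoue and Krieger for subsystems of Dyck shifts [IK, Proposition 2.4], of Matsumoto for shifts of vertex type [Ma, §3], and of Béal, Blockelet and Dima for sofic-Dyck shifts [BBD, §6].

**What is new is the proof, which uses none of 1–4.** It never cuts, parses or classifies a periodic point. It rests on the fact that $xy$ is nilpotent if and only if $yx$ is, and on identity (3) below, which is checked by multiplying out. The same identity shows that $g_v$ counts $\mathcal C_v$. The only result quoted is the matrix identity $\operatorname{tr}\log=\log\det$, which [KM] also uses.

The tools have precedents. Berstel and Reutenauer [BR] used traces of finite-dimensional representations to study zeta functions of regular cyclic languages and sofic shifts. Mesyan and Vaš [MV] classified the traces on graph inverse semigroup algebras. The Lemma below is the standard multiplicativity of the determinant attached to a trace, a device used for graph zeta functions by Bass [Ba]. Identity (3) is a factorization of Wiener–Hopf type; compare Gessel [Ge] for lattice paths. To my knowledge these ideas have not previously been combined to prove the Theorem.

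## 3. Proof of the Theorem

### Two facts about $S$

Let the generators act from the right, as partial maps, on the finite paths of $G$, with vertices counted as paths of length zero. The element $P_v$ is the identity on paths ending at $v$. The letter $e^-$ appends $e$ to a path ending at $s(e)$, and $e^+$ deletes a final $e$. The defining relations hold, with $0$ acting as the empty map. This action and the relations give:

**(a)** The $P_v$ are distinct and nonzero, and no product beginning with some $e^+$ or ending with some $e^-$ equals $P_v$. Indeed, $P_v$ fixes the path $v$, which is neither in the domain of $e^+$ nor in the range of $e^-$.

**(b)** Each of $e_1^-\cdots e_k^-$ and $e_k^+\cdots e_1^+$ is nonzero exactly when $e_1\cdots e_k$ is a path. Hence each is non-nilpotent exactly when $e_1\cdots e_k$ is a closed path.

### The trace

Let $\mathcal A$ be the $\mathbb Q$-algebra with basis $S\setminus\{0\}$ and the multiplication of $S$, the zero of $S$ being identified with the zero of $\mathcal A$. Its unit is $1=\sum_vP_v$. Define a linear functional $\tau$ on $\mathcal A$ by setting, for $x\in S$,

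$$
\tau(x)=\begin{cases}1&\text{if }x^k\ne0\text{ for all }k\ge1,\\0&\text{otherwise.}\end{cases}
$$

Since $(yx)^{k+1}=y(xy)^kx$, we have $\tau(xy)=\tau(yx)$ for $x,y\in S$. Extend $\tau$ coefficientwise to $\mathcal A[[z]]$. By bilinearity, $\tau(XY)=\tau(YX)$ there as well.

For $X\in z\mathcal A[[z]]$, write $\log(1-X)=-\sum_{k\ge1}X^k/k$.

**Lemma.** *If $F,H\in1+z\mathcal A[[z]]$, then $\tau\log(FH)=\tau\log F+\tau\log H$.*

*Proof.* Let a prime denote $d/dz$. The trace property gives $\tau(X^k)'=k\,\tau(X^{k-1}X')$, and hence $(\tau\log F)'=\tau(F^{-1}F')$. Therefore

$$
(\tau\log(FH))'=\tau\big(H^{-1}F^{-1}(F'H+FH')\big)=\tau(F^{-1}F')+\tau(H^{-1}H').
$$

So the two sides of the claimed identity have the same derivative, and both vanish at $z=0$. ∎

Put $L=\sum_ee^-$ and $R=\sum_ee^+$, so that $(L+R)^n=\sum_{|w|=n}[w]$ for $n\geq1$. The sequence $\cdots www\cdots$ lies in $D_G$ exactly when all powers of $[w]$ are nonzero. Thus $\Pi_n=\tau\big((L+R)^n\big)$, that is,

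$$
-\log\zeta_{D_G}=\tau\log(1-zL-zR).\tag{2}
$$

### The factorization

Put $K=\sum_vg_vP_v$ and $U=(1-K)^{-1}=\sum_vu_vP_v$. The defining relations and (1) give

$$
LU=\sum_eu_{r(e)}e^-,\qquad UR=\sum_eu_{r(e)}e^+,\qquad z^2LUR=z^2\sum_eu_{r(e)}P_{s(e)}=K.
$$

Consequently

$$
\boxed{\,1-zL-zR=(1-zLU)\,(1-K)\,(1-zUR)\,}\tag{3}
$$

because the right side multiplies out to $1-K-zL-zR+z^2LUR$.

### The zeta function

By (a), $\tau(K^k)=\sum_vg_v^k=\operatorname{tr}(D^k)$ for $k\ge1$. By (b),

$$
\tau\big((LU)^k\big)=\tau\big((UR)^k\big)
=\sum_{\substack{e_1\cdots e_k\\ \text{closed path}}}u_{r(e_1)}\cdots u_{r(e_k)}
=\operatorname{tr}\big((D^*A)^k\big).
$$

Now apply $\tau\log$ to (3). By (2) and the Lemma,

$$
-\log\zeta_{D_G}=\operatorname{tr}\log(I-D)+2\operatorname{tr}\log(I-zD^*A).
$$

Since $\operatorname{tr}\log=\log\det$, this is the asserted formula.

### The meaning of $g_v$

Inverting (3) gives

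$$
1+\sum_{w\text{ nonempty}}z^{|w|}[w]=\sum_{j,k\ge0}z^{j+k}(UR)^j\,U\,(LU)^k.\tag{4}
$$

Compare the coefficients of $P_v$. On the right, by (a), only $j=k=0$ contributes, and it gives $u_v$. On the left we get $1$ plus the generating function of the words with product $P_v$.

These words are exactly the concatenations of words of $\mathcal C_v$, each in only one way. To see this, repeatedly remove the shortest prefix with product $P_v$. A nonempty remainder again has product $P_v$, because $P_vx\in\{x,0\}$ for every $x\in S$. Hence

$$
\frac1{1-g_v}=u_v=\frac1{1-\sum_{w\in\mathcal C_v}z^{|w|}},
$$

so $g_v$ is the generating function of $\mathcal C_v$. This completes the proof of the Theorem. ∎

## 4. Supplement: topological entropy

Krieger and Matsumoto obtain the entropy from their formula by comparing words with periodic points [KM, Proposition 3.1 and Corollary 3.2]. Identity (4) makes that comparison unnecessary, because it counts the words exactly. Nothing in this section is needed for the Theorem.

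**Corollary.** *Let $N_n$ be the number of words of length $n\ge1$ occurring in $D_G$. Put $M=zAD^*$, and let $\mathbf 1$ be the all-ones vector. Then*

$$
|V|+\sum_{n\ge1}N_nz^n=\sum_vu_v\Big(\sum_{k\ge0}(M^k\mathbf 1)_v\Big)^2.\tag{5}
$$

*If $G$ is strongly connected and has an edge, then there is a least $z_0>0$ at which all $u_v$ converge and $\det(I-zD^*A)$ vanishes. The topological entropy of $D_G$ is $-\log z_0$.*

*Proof.* We have $e^\pm e^\mp e^\pm=e^\pm$. So a word with nonzero product can be extended indefinitely on both sides without changing its product, and it therefore occurs in $D_G$.

Apply to (4) the linear functional that sends every nonzero element of $S$ to $1$. A product $f_j^+\cdots f_1^+P_ve_1^-\cdots e_k^-$ is nonzero exactly when $f_1\cdots f_j$ and $e_1\cdots e_k$ are paths starting at $v$, in which case it maps the first path to the second. This gives (5).

Now let $G$ be strongly connected with an edge. The $u_v$ count words, so they have nonnegative coefficients and positive radii of convergence. Let $\rho$ be the least of these radii. With $u=(u_v)$, system (1) reads

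$$
u_v^{-1}+z^2(Au)_v=1.\tag{6}
$$

Every vertex has an incoming edge, so (6) gives $1\le u_v(t)<t^{-2}$ for all $v$ and $0<t<\rho$. Thus $\rho\le1$, and all $u_v$ converge and are continuous on $[0,\rho]$. The spectral radius $\lambda(t)$ of $M(t)$ is continuous on this interval, and $\lambda(0)=0$.

Suppose that $\lambda(\rho)<1$, and put $B=\rho^2AD^*(\rho)^2$. Each entry of $M(\rho)^k$ is a sum over paths of the positive numbers $\prod_i\rho\,u_{r(e_i)}(\rho)$. The corresponding entry of $B^k$ is the sum of their squares. Hence $B^k\to0$, and $B-I$ is invertible. At $z=\rho$, the Jacobian of (6) with respect to $u$ is $(B-I)D^*(\rho)^{-2}$. The implicit function theorem therefore continues every $u_v$ analytically across $\rho$. This contradicts Pringsheim's theorem that a series with nonnegative coefficients and finite radius of convergence $\rho$ is singular at $\rho$.

So there is a least $z_0\in(0,\rho]$ with $\lambda(z_0)=1$. For $0<t<z_0$ we have $\lambda(t)<1$, so (5) converges and $\det(I-M(t))\ne0$. At $z_0$, the nonnegative matrix $M(z_0)$ has eigenvalue $1$ by the Perron–Frobenius theorem, so the determinant vanishes and (5) diverges. Thus $z_0$ is both the least positive zero of $\det(I-M)=\det(I-zD^*A)$ and the radius of convergence of (5). Hence $\lim\frac1n\log N_n=-\log z_0$. ∎

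## References

Numbered statements and sections refer to the arXiv versions.

[Ba] H. Bass, *The Ihara–Selberg zeta function of a tree lattice*, Internat. J. Math. 3 (1992), 717–797.

[BBD] M.-P. Béal, M. Blockelet and C. Dima, *Sofic-Dyck shifts*, arXiv:1305.7413.

[BR] J. Berstel and C. Reutenauer, *Zeta functions of formal languages*, Trans. Amer. Math. Soc. 321 (1990), 533–546.

[Ge] I. M. Gessel, *A factorization for formal Laurent series and lattice path enumeration*, J. Combin. Theory Ser. A 28 (1980), 321–337.

[In] K. Inoue, *The zeta function, periodic points and entropies of the Motzkin shift*, arXiv:math/0602100.

[IK] K. Inoue and W. Krieger, *Excluding words from Dyck shifts*, arXiv:1305.4720.

[Ke] G. Keller, *Circular codes, loop counting, and zeta-functions*, J. Combin. Theory Ser. A 56 (1991), 75–83.

[KM] W. Krieger and K. Matsumoto, *Zeta functions and topological entropy of the Markov-Dyck shifts*, Münster J. Math. 4 (2011); arXiv:0706.3262.

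[Ma] K. Matsumoto, *On the Markov-Dyck shifts of vertex type*, arXiv:1405.6443.

[MV] Z. Mesyan and L. Vaš, *Traces on semigroup rings and Leavitt path algebras*, arXiv:1502.03766.
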